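\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\heis}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Stability for the Heisenberg X-ray Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flynn proved that an integrable function on the Heisenberg group is determined by its integrals over the sub-Riemannian geodesics of small charge. We strengthen this to a two-sided norm estimate with absolute constants. For compactly supported functions, any set of charges of positive measure determines the function stably, with a loss of $3/4$ of a derivative. This loss is optimal for every bounded set of charges, and a half-line of charges reduces it to the optimal value $1/2$. We also find the kernel of the transform at each single charge, by proving Flynn's conjecture that $L_j^{(n)}(n)=0$ only for $j=n=2$, and we show that uniqueness persists under sub-Gaussian horizontal growth and fails under Gaussian growth.
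\end{abstract}

\section{Introduction}
This paper concerns the recovery of a function on the Heisenberg group $\heis=\C\times\R$, with product
\begin{align*}
(z,t)(z',t')=\left(z+z',\,t+t'+\tfrac12\operatorname{Im}(\overline z z')\right),
\end{align*}
from its integrals $If(\gamma)=\int f(\gamma(s))\,ds$ along sub-Riemannian geodesics. These curves are horizontal lines and helices. The curvature $\lambda$ of the planar projection of a geodesic is called its \emph{charge}.

The lines alone do not determine $f$, by work of Strichartz \cite{Str}. Flynn \cite[Thm.~1]{F1} proved that the helices with charge in any interval $(0,\eta)$ determine every $f\in L^1(\heis)$. In \cite{F3} he extended the theory to $H$-type groups, and showed that on $\heis$ a set of charges determines all integrable functions exactly when it accumulates at zero. That paper also proves a stability estimate, for one charge and one central frequency at a time, with constants depending on both. It holds on every $H$-type group except $\heis$, where an estimate of that form is false. Stability on the reduced Heisenberg group, and the location of the vanishing singular values, are posed as problems in \cite{F2}. For left-invariant Riemannian metrics on $\heis$ there is a support theorem of Peyerimhoff and Samiou \cite{PS}. We know of no earlier estimate of a norm of $f$ by a norm of its sub-Riemannian X-ray transform on $\heis$.

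The model for such an estimate is the Euclidean inequality $\|f\|_{H^{-1/2}}\le C\|If\|_{L^2}$ for $f$ supported in a fixed compact set \cite{Nat}. Conjugate points can destroy inequalities of this kind \cite{SU,MSU}, and every helix in $\heis$ has conjugate points. We show that the Euclidean inequality nevertheless holds on $\heis$ when the charges fill a half-line. When the charges are bounded it is false, and the correct exponent is $3/4$.

Our starting point is Flynn's Fourier Slice Theorem, which reduces the question to the numbers
\begin{align}\label{cjn}
c_{j,n}:=\frac{j!}{(j+n)!}\,n^ne^{-n}\,L_j^{(n)}(n)^2,\qquad j\ge0,\ n\ge1,
\end{align}
where $L_j^{(n)}$ is the generalized Laguerre polynomial. Injectivity only requires that enough of them be nonzero. Stability requires lower bounds, and an individual $c_{j,n}$ contains an oscillating factor which may be tiny. We therefore bound sums over $n$, uniformly in $j$. For $j\lesssim n^2$ we use the equidistribution of the phase. For larger $j$ we use an arithmetic relation which prevents four suitably chosen terms from being small together.

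\section{Main Results}
For $\lambda>0$ and $R=1/\lambda$ put
\begin{align*}
\gamma_\lambda(s)=\left(Re^{is/R},\tfrac12 sR\right),\qquad I_\lambda f(q)=\int_\R f(q\gamma_\lambda(s))\,ds .
\end{align*}
The function $I_\lambda f(z,t)$ has period $\pi R^2$ in $t$, so it lives on $\heis/\Gamma_\lambda$, where $\Gamma_\lambda=\{0\}\times\pi R^2\Z$. For a measurable set of charges $\Lambda\subset(0,\infty)$ we measure the data by
\begin{align*}
\|If\|_\Lambda^2:=\int_\Lambda\int_{\heis/\Gamma_\lambda}|I_\lambda f(q)|^2\,dq\;\lambda\,d\lambda .
\end{align*}
Here $\lambda\,dq\,d\lambda$ is the Liouville measure on the space of geodesics. The measure in \cite{F1} has an extra factor $e^{-\lambda}$, which is immaterial for bounded $\Lambda$.

Let $I_\lambda^\circ f$ be $I_\lambda f$ minus its mean over a period in $t$. Then $\|I^\circ f\|_\Lambda\le\|If\|_\Lambda$, so a lower bound for $I^\circ$ is also one for $I$. Moreover $I^\circ f=If$ whenever $\int f(z,t)\,dt\equiv0$.

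Write $\hat f(h)$, $h\in\R\setminus\{0\}$, for the group Fourier transform, $d\mu=\pi^{-2}|h|\,dh$ for the Plancherel measure, and $\Pi_j$ for the projection onto the $j$th basis vector of Fock space (see Section \ref{sec:FT}). For a function $m\ge0$ define
\begin{align*}
Q_m(f):=\int\sum_{j\ge0}m(h,j)\,\|\Pi_j\hat f(h)\|_{HS}^2\,d\mu(h).
\end{align*}
At the point $(h,j)$ the sub-Laplacian $\cL$ acts as $2|h|(2j+1)$ and $T=\partial_t$ acts as $2ih$. Thus $Q_m$ is the quadratic form of a joint spectral multiplier of $\cL$ and $T$. The relevant weight is
\begin{align}\label{weight}
w(j,N):=\frac1{\sqrt{(j+1)N}}\times\begin{cases}1,& j\text{ even},\\ \min(1,\,j^3/N),& j\text{ odd},\end{cases}\qquad N\ge1 .
\end{align}

\begin{theorem}[Two-sided estimate]\label{thm1}
There is an absolute constant $C$ with the following property. Let $0<\eta\le\infty$ and $w_\eta(h,j):=w(j,1+|h|/\eta^2)$. Then for all $f\in L^1(\heis)$,
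\begin{align*}
C^{-1}Q_{w_\eta}(f)\le\|I^\circ f\|_{(0,\eta)}^2\le C\,Q_{w_\eta}(f),
\end{align*}
where infinite values are allowed. In particular, for $f\in L^1\cap L^2$,
\begin{align*}
\|I^\circ f\|_{(0,\infty)}\asymp\big\||T|^{1/4}\cL^{-1/4}f\big\|_{L^2(\heis)}.
\end{align*}
\end{theorem}

Since $w_\eta>0$, this contains \cite[Thm.~1]{F1}. It also shows that $I^\circ$ has a bounded normal operator, and it yields an inversion formula (Remark \ref{rem:inv}). For $|h|\ge\eta^2$ the weight is comparable to $\eta\cL^{-1/2}$, except on the odd levels with $j^3\ll|h|/\eta^2$, where it is smaller. Those levels account for the exponent $3/4$ in the next result. We write $H^{s}$ for the ordinary Sobolev space on $\R^3$.

\begin{theorem}[Sharp Sobolev stability]\label{thm2}
Let $K\subset\heis$ be compact and let $\Lambda\subset(0,\infty)$ have positive Lebesgue measure.
\begin{itemize}
\item[(a)] There is $C=C(K,\Lambda)$ such that every $f\in L^2$ supported in $K$ satisfies
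\begin{align*}
\|f\|_{H^{-3/4}}\le C\|I^\circ f\|_\Lambda\le C\|If\|_\Lambda .
\end{align*}
\item[(b)] If $\Lambda$ contains a half-line, the same holds with $H^{-1/2}$ in place of $H^{-3/4}$.
\item[(c)] Suppose that $K$ has nonempty interior and that $\|f\|_{H^{-s}}\le C\|If\|_\Lambda$ for all smooth $f$ supported in $K$. Then $s\ge1/2$. If $\Lambda$ is bounded, then $s\ge3/4$.
\end{itemize}
\end{theorem}

In (a) the charges need not approach zero, and $\Lambda$ need not contain an interval. Some condition on the support is then necessary, by the characterization in \cite{F3}.

The last two theorems sharpen the uniqueness statement itself. Put $f^h(z)=\int f(z,t)e^{-2iht}\,dt$.

\begin{theorem}[Kernel at one charge]\label{thm3}
For integers $j\ge0$ and $n\ge1$, we have $L_j^{(n)}(n)=0$ if and only if $j=n=2$. Consequently, for $f\in L^1(\heis)$ and $\lambda>0$, we have $I_\lambda f=0$ if and only if
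\begin{align*}
f^{n\lambda^2}=0\ \text{ for all }n\in\Z\setminus\{\pm2\},\qquad\text{and}\qquad \hat f(\pm2\lambda^2)=\Pi_2\hat f(\pm2\lambda^2).
\end{align*}
\end{theorem}

The first assertion is the conjecture stated in \cite{F2}; the question was raised in \cite{F1}, where odd $n$ is settled. Irreducibility theorems for Laguerre polynomials give it for each fixed $n$ and all large $j$ \cite{FL}, and for small $n$ \cite{FFL}. Our proof uses $p$-adic valuations of the coefficients, as that literature does. Taking intersections, Theorem \ref{thm3} describes the kernel for an arbitrary set of charges.

\begin{theorem}[Growth threshold]\label{thm4}
Suppose that $\int_\heis|f|e^{-\epsilon|z|^2}<\infty$ for every $\epsilon>0$, and that $I_\lambda f=0$ for a sequence of charges $\lambda\to0$. Then $f=0$. On the other hand, for every $\epsilon>0$ there is a smooth $f\ne0$ with $|f(z,t)|\le e^{\epsilon|z|^2}(1+t^2)^{-1}$ and $I_\lambda f=0$ for all $\lambda>0$.
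\end{theorem}

The counterexample is a CR function. It plays the role of the entire functions that Zalcman \cite{Zal} used for the planar Radon transform.

\section{Preliminaries}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for a two-sided bound. The constants are absolute unless a dependence is indicated.

\subsection{Heisenberg geometry}
The sub-Riemannian metric has the orthonormal frame $X=\partial_x-\frac12y\partial_t$, $Y=\partial_y+\frac12x\partial_t$, where $z=x+iy$, and $\cL=-X^2-Y^2$. Up to orientation, the geodesics of nonzero charge are the curves $q\gamma_\lambda$ with $\lambda>0$ and $q\in\heis/\Gamma_\lambda$.

The map $I_\lambda:L^1(\heis)\to L^1(\heis/\Gamma_\lambda)$ is bounded \cite[Sec.~4.2]{F1}. Indeed $\gamma_\lambda(s+2\pi R)=(0,\pi R^2)\gamma_\lambda(s)$ and Lebesgue measure is bi-invariant, so for a function $\psi$ on $\heis/\Gamma_\lambda$ we have
\begin{align}\label{unfold}
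\int_{\heis/\Gamma_\lambda}I_\lambda f\cdot\psi\,dq=\int_\heis f(q)\int_0^{2\pi R}\psi\big(q\gamma_\lambda(s)^{-1}\big)\,ds\,dq,
\end{align}
provided the right side is finite for $|f|$ and $|\psi|$.

For $g$ on $\heis/\Gamma_\lambda$ and $h=n\lambda^2$ with $n\in\Z$, let $g^h(z)=\int_0^{\pi R^2}g(z,t)e^{-2iht}\,dt$. The same periodicity gives
\begin{align}\label{twisted}
(I_\lambda f)^h(z)=R\int_0^{2\pi}f^h(z+Re^{i\theta})\,e^{in\theta+ihR\operatorname{Im}(\overline ze^{i\theta})}\,d\theta .
\end{align}

\subsection{The group Fourier transform}\label{sec:FT}
We keep the normalizations of \cite{F1}; see \cite{Fol} for the general theory. Bargmann--Fock space has the orthonormal basis $\omega_j=\zeta^j/\sqrt{j!}$, $j\ge0$, and $\Pi_j$ is the orthogonal projection onto $\C\omega_j$. It carries the unitary representations
\begin{align*}
\beta_h(z,t)F(\zeta)=e^{2iht-\sqrt h\,\zeta\overline z-h|z|^2/2}F(\zeta+\sqrt h\,z),\qquad \beta_{-h}(z,t)=\beta_h(\overline z,-t),\qquad h>0 .
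\end{align*}
Let $M^h_{jk}(q)=\langle\beta_h(q)\omega_j,\omega_k\rangle$. For fixed $h$, the functions $M^h_{jk}(\cdot,0)$ are orthogonal in $L^2(\C)$. Their linear span consists of all polynomials in $z,\overline z$ multiplied by $e^{-|h||z|^2/2}$.

The Weyl transform $W_hu=\int_\C u(z)\beta_h(z,0)^*dz$ is injective on $L^1(\C)$, and
\begin{align}\label{weyl}
\|W_hu\|_{HS}^2=\frac{\pi}{|h|}\|u\|_{L^2(\C)}^2\in[0,\infty].
\end{align}
The group Fourier transform is $\hat f(h)=W_hf^h$. Plancherel's theorem reads $Q_1(f)=\|f\|_{L^2}^2$, and $\Pi_j\widehat{\cL f}(h)=2|h|(2j+1)\Pi_j\hat f(h)$.

We use Flynn's Fourier Slice Theorem and his computation of its multiplier \cite[Thm.~2 and Sec.~4.5]{F1} in the following form. For $f\in L^1(\heis)$, $n\in\Z\setminus\{0\}$ and $h=n\lambda^2$,
\begin{align}\label{slice}
W_h\big((I_\lambda f)^h\big)=2\pi R\,\cJ_n\hat f(h),\qquad \cJ_n:=\frac1{2\pi R}\int_0^{2\pi R}\beta_h(\gamma_\lambda(s))\,ds,\qquad \cJ_n\omega_j=\pm\sqrt{c_{j,|n|}}\;\omega_{j+|n|}.
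\end{align}

\subsection{Two classical inequalities}
\emph{Van der Corput's test} \cite[Thm.~5.9]{Tit}. If $N\ge1$ and $\varphi$ is real with $\varphi''\asymp\sigma>0$ on $[N,2N]$, then
\begin{align}\label{vdc}
\Big|\sum_{N\le n\le2N}e^{i\varphi(n)}\Big|\lesssim N\sigma^{1/2}+\sigma^{-1/2}.
\end{align}

\noindent\emph{The Logvinenko--Sereda theorem} (see \cite{Kov}). Call a measurable set $E\subset\R$ \emph{thick} if $\inf_x|E\cap[x,x+\ell]|>0$ for some $\ell$. If $E$ is thick and $F\in L^2(\R)$ has Fourier transform supported in $[-b,b]$, then
\begin{align}\label{LS}
\|F\|_{L^2(\R)}\le C(E,b)\|F\|_{L^2(E)}.
\end{align}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
\subsection{The normal operator}
\begin{proposition}\label{prop:normal}
For $f\in L^1(\heis)$ and measurable $\Lambda\subset(0,\infty)$, we have $\|I^\circ f\|_\Lambda^2=Q_{m_\Lambda}(f)$, where
\begin{align}\label{mLambda}
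m_\Lambda(h,j):=2\pi^2\sum_{n\ge1:\ \sqrt{|h|/n}\,\in\Lambda}\frac{c_{j,n}}n .
\end{align}
\end{proposition}
\begin{proof}
Parseval's identity in $t$, followed by \eqref{weyl} and \eqref{slice}, gives
\begin{align*}
\int_{\heis/\Gamma_\lambda}|I^\circ_\lambda f|^2=\frac{\lambda^2}\pi\sum_{n\ne0}\big\|(I_\lambda f)^{n\lambda^2}\big\|_{L^2(\C)}^2=4\sum_{n\ne0}|n|\lambda^2\sum_{j\ge0}c_{j,|n|}\,\|\Pi_j\hat f(n\lambda^2)\|_{HS}^2 .
\end{align*}
Integrate over $\Lambda$ against $\lambda\,d\lambda$. In the $n$th term substitute $h=n\lambda^2$, so that $\lambda\,d\lambda$ becomes $dh/(2|n|)$. All terms are nonnegative, so sums and integrals may be interchanged.
\end{proof}

\subsection{Lemmas on the singular values}
We will use without comment that, for $1\le N\le N'$,
\begin{align}\label{wscale}
(N/N')^{3/2}\,w(j,N)\le w(j,N')\le(N/N')^{1/2}\,w(j,N).
\end{align}
The first lemma is a saddle point computation of a classical kind (compare \cite{Tem}). We prove it because we need an error term that is uniform in $n$.

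\begin{lemma}\label{lem:saddle}
For $j,n\ge1$,
\begin{align*}
c_{j,n}=\frac{\cos^2\Phi_j(n)+O(j^{-1/20})}{\pi\sqrt{jn}},\qquad\text{where}\quad \Phi_j(x):=\left(x+j+\tfrac12\right)\arctan\sqrt{j/x}-\sqrt{jx}-\frac{j\pi}2 .
\end{align*}
\end{lemma}
\begin{proof}
Put $\rho=\sqrt{j/n}$ and $\kappa=j/\sqrt{1+\rho^2}$, so that $\kappa\ge\sqrt{j/2}$. The number $L_j^{(n)}(n)$ is the coefficient of $\zeta^j$ in $(1+\zeta)^{n+j}e^{-n\zeta}$. Hence
\begin{align*}
L_j^{(n)}(n)=\frac1{2\pi}\int_{-\pi}^\pi G(\theta)\,d\theta,\qquad G(\theta):=(1+\zeta)^{n+j}e^{-n\zeta}\zeta^{-j},\quad \zeta=\rho e^{i\theta}.
\end{align*}
Let $G_0=G(\pi/2)$ and $u=2\rho\cos\theta/(1+\rho^2)\in[-1,1]$. Direct computation gives $G(-\theta)=\overline{G(\theta)}$ and
\begin{align}\label{Gfacts}
|G(\theta)|^2=|G_0|^2\big((1+u)e^{-u}\big)^{n+j}\le|G_0|^2,\qquad \frac{G'(\theta)}{G(\theta)}=\frac{-2ij\cos\theta}{\rho+e^{-i\theta}} .
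\end{align}
We claim that
\begin{align}\label{Lasymp}
L_j^{(n)}(n)=\frac{|G_0|}{\sqrt{\pi\kappa}}\Big(\cos\Phi_j(n)+O(\kappa^{-1/10})\Big).
\end{align}
For $\kappa<6$ this follows from $|G|\le|G_0|$. Let $\kappa\ge6$ and $\delta=\kappa^{-2/5}\le\frac12$.

Consider first the two arcs at distance at least $\delta$ from $\pm\pi/2$. On them $G=gG'$, where $g=i(\rho+e^{-i\theta})/(2j\cos\theta)$ satisfies $|g|\lesssim(\kappa|\cos\theta|)^{-1}$ and $|g'|\lesssim(\kappa\cos^2\theta)^{-1}$. An integration by parts shows that these arcs contribute $O(|G_0|/(\kappa\delta))$.

For $\theta=\pi/2+v$ with $|v|\le\frac12$, we have $|\rho+e^{-i\theta}|^2\ge(1+\rho^2)/2$. By \eqref{Gfacts} and Taylor's formula,
\begin{align*}
G(\theta)=G_0\exp\big(-\tfrac12Av^2+O(\kappa|v|^3)\big),\qquad A=\frac{2j}{1+i\rho},\quad |A|=2\kappa,\quad \operatorname{Re}A>0 .
\end{align*}
Both $-\frac12Av^2$ and the full exponent have nonpositive real part, so $G/G_0=e^{-Av^2/2}+O(\kappa|v|^3)$. Another integration by parts bounds the integral of $e^{-Av^2/2}$ over $|v|>\delta$ by $O(1/(\kappa\delta))$. Therefore
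\begin{align*}
\int_{|v|\le\delta}G\,dv=G_0\Big(\sqrt{2\pi/A}+O\big(\kappa\delta^4+(\kappa\delta)^{-1}\big)\Big)=G_0\Big(\sqrt{\pi/\kappa}\;e^{\frac i2\arctan\rho}+O(\kappa^{-3/5})\Big).
\end{align*}
The arc around $-\pi/2$ gives the complex conjugate. Since $\arg G_0=(n+j)\arctan\rho-\sqrt{jn}-j\pi/2$, this proves \eqref{Lasymp}.

Finally $|G_0|^2=(n+j)^{n+j}n^{-n}j^{-j}$, so Stirling's formula gives
\begin{align*}
\frac{j!}{(j+n)!}n^ne^{-n}\frac{|G_0|^2}{\pi\kappa}=\sqrt{\frac j{n+j}}\;\frac{1+O(1/j)}{\pi\kappa}=\frac{1+O(1/j)}{\pi\sqrt{jn}}.
\end{align*}
Squaring \eqref{Lasymp} finishes the proof.
\end{proof}

When $j$ is odd and $n\gg j^3$, the cosine above is close to zero and may be swamped by the error. In that range we use the three-term recurrence instead.

\begin{lemma}\label{lem:small}
If $n\ge320(j+1)^3$, then $c_{j,n}\asymp w(j,n)$.
\end{lemma}
\begin{proof}
Fix $n$ and let $a_j=j!\,L_j^{(n)}(n)$. Then $c_{j,n}=n^ne^{-n}a_j^2/(j!\,(j+n)!)$, and
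\begin{align*}
a_0=a_1=1,\qquad a_{j+1}=(2j+1)a_j-j(j+n)a_{j-1}.
\end{align*}
For $m\ge1$ put $r_m=a_{2m-1}/a_{2m-2}$ and $e_m=2m-1-\frac{4m-1}{2m-1}r_m$. The recurrence becomes
\begin{align*}
\frac{a_{2m}}{a_{2m-2}}=-(2m-1)(n+e_m),\qquad r_{m+1}=4m+1+\frac{2m}{2m-1}\cdot\frac{n+2m}{n+e_m}\,r_m .
\end{align*}
We show by induction that $a_{2m-2}\neq0$ and $m^2\le r_m\le5m^2$ as long as $320m^3\le n$. This holds for $m=1$. If it holds for $m$, then $1\le2m-e_m\le16m^2$. Thus $a_{2m}\ne0$ and
\begin{align*}
1\le\frac{n+2m}{n+e_m}\le\Big(1-\frac{16m^2}n\Big)^{-1}\le1+\frac1{10m}.
\end{align*}
It follows that
\begin{align*}
(m+1)^2\le r_{m+1}\le4m+1+(5m^2+5m)\Big(1+\frac1{10m}\Big)\le5(m+1)^2,
\end{align*}
which completes the induction. In the same range of $m$,
\begin{align*}
\frac{c_{2m,n}}{c_{2m-2,n}}=\frac{2m-1}{2m}\cdot\frac{(n+e_m)^2}{(n+2m)(n+2m-1)},\qquad \frac{c_{2m-1,n}}{c_{2m-2,n}}=\frac{r_m^2}{(2m-1)(n+2m-1)}\asymp\frac{m^3}n .
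\end{align*}
The last fraction in the first identity lies in $[1-32m^2/n,\,1]$, so any product of these fractions over our range lies in $[\frac9{10},1]$. The lemma now follows from $c_{0,n}\asymp n^{-1/2}$ and $\prod_{i\le m}\frac{2i-1}{2i}\asymp(m+1)^{-1/2}$.
\end{proof}

If $n<320(j+1)^3$, then $w(j,n)\asymp((j+1)n)^{-1/2}$. So the two lemmas, with $c_{0,n}\asymp n^{-1/2}$, give
\begin{align}\label{upper}
c_{j,n}\lesssim w(j,n)\qquad\text{for all }j\ge0,\ n\ge1 .
\end{align}
The next two lemmas reverse this inequality on average.

\begin{lemma}\label{lem:most}
For every $\delta>0$ there are $c>0$ and $N_1$ with the following property. If $N\ge N_1$ and $0\le j\le N^2$, then $c_{j,n}\ge c\,w(j,N)$ for all but at most $\delta N$ of the integers $n\in[N,2N]$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:small} we may assume $320(j+1)^3>N$. For large $N_1$ this gives $j\gtrsim N^{1/3}$. Differentiating twice, we find for $x\in[N,2N]$ that
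\begin{align*}
\Phi_j''(x)=\frac{\sqrt{j/x}}{x(x+j)}\left(\frac j2+\frac18+\frac x{4(x+j)}\right)\asymp\sigma:=\frac{j^{3/2}}{N^{3/2}(N+j)} .
\end{align*}
Since $N^{1/3}\lesssim j\le N^2$, we have $N^{-2}\lesssim\sigma\le N^{-1/2}$. By \eqref{vdc}, for $k\ge1$,
\begin{align*}
\Big|\sum_{N\le n\le2N}e^{2ik\Phi_j(n)}\Big|\lesssim N\big(k^{1/2}N^{-1/4}+k^{-1/2}\big).
\end{align*}
For an integer $U\ge1$, the Fej\'er kernel $\sum_{|k|<U}(1-|k|/U)e^{2iky}$ is nonnegative, and it is at least $4U/\pi^2$ where $|\sin y|\le1/U$. Sum it over the points $y=\Phi_j(n)-\pi/2$ to obtain
\begin{align*}
\#\{n\in[N,2N]:|\cos\Phi_j(n)|\le1/U\}\lesssim N\big(U^{-1/2}+U^{1/2}N^{-1/4}\big).
\end{align*}
Choose $U$ and then $N_1$ so that this count is at most $\delta N$ and the error term in Lemma \ref{lem:saddle} is at most $U^{-2}/2$. Every other $n\in[N,2N]$ then satisfies $c_{j,n}\gtrsim U^{-2}(jN)^{-1/2}\ge U^{-2}w(j,N)$.
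\end{proof}

\begin{lemma}\label{lem:four}
For every integer $k\ge1$ there are $c>0$ and $j_1$ such that
\begin{align*}
\sum_{i=0}^3c_{j,\,d(k+i)^2}\ge\frac c{\sqrt{jd}}\qquad\text{for all integers }j\ge j_1\text{ and }1\le d\le2\sqrt j .
\end{align*}
\end{lemma}
\begin{proof}
Constants here depend on $k$. For $n\le j$, the identity $\arctan\sqrt{j/n}=\pi/2-\arctan\sqrt{n/j}$ and the Taylor series of $\arctan$ give
\begin{align*}
4\Phi_j(n)=2\pi n+\pi+\alpha n^{1/2}+\alpha'n^{3/2}+O(n^{5/2}j^{-3/2}),
\end{align*}
where $\alpha$ and $\alpha'$ depend only on $j$. Let $n_i=d(k+i)^2$ and $p(l)=\pi+\alpha d^{1/2}l+\alpha'd^{3/2}l^3$. Since $n_i\lesssim\sqrt j$, for large $j$ we have
\begin{align*}
4\Phi_j(n_i)\equiv p(k+i)+O(j^{-1/4})\pmod{2\pi}.
\end{align*}
Every polynomial of degree at most three satisfies Newton's formula $p(0)=\sum_{r=0}^3\binom{-k}r\Delta^rp(k)$, where $\Delta$ is the forward difference. So $p(0)=\sum_{i=0}^3b_i\,p(k+i)$ with \emph{integers} $b_i$ that depend only on $k$. Therefore
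\begin{align*}
\sum_{i=0}^3b_i\cdot4\Phi_j(n_i)\equiv\pi+O(j^{-1/4})\pmod{2\pi}.
\end{align*}
For large $j$, some $4\Phi_j(n_i)$ must then be at distance $\gtrsim1$ from $2\pi\Z$. For that $i$ we have $|\cos\Phi_j(n_i)|\gtrsim1$, and Lemma \ref{lem:saddle} applies.
\end{proof}

\begin{corollary}\label{cor:block}
There is an absolute constant $N_0\geq1$ such that
\begin{align*}
\sum_{N\le n\le32N}\frac{c_{j,n}}n\gtrsim w(j,N)\qquad\text{for all }N\ge N_0\text{ and }j\ge0 .
\end{align*}
\end{corollary}
\begin{proof}
If $j\le N^2$, use Lemma \ref{lem:most} with $\delta=\frac12$. If $j>N^2$, sum Lemma \ref{lem:four} with $k=1$ over the integers $d\in[N,2N]$. Each $n$ occurs at most four times in the resulting sum.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of Theorem \ref{thm1}]
Let $N$ be the least integer greater than $|h|/\eta^2$, so that $N\asymp1+|h|/\eta^2$ and
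\begin{align*}
m_{(0,\eta)}(h,j)=2\pi^2\sum_{n\ge N}\frac{c_{j,n}}n .
\end{align*}
By \eqref{upper} and \eqref{wscale}, this is $\lesssim w(j,N)\sum_{n\ge N}N^{1/2}n^{-3/2}\lesssim w(j,N)$. By Corollary \ref{cor:block}, it is $\gtrsim w(j,\max(N,N_0))\gtrsim w(j,N)$. Hence $m_{(0,\eta)}\asymp w_\eta$, and Proposition \ref{prop:normal} gives the estimate. For the last assertion, note that $w_\infty\asymp(2j+1)^{-1/2}$, which is the symbol of $|T|^{1/2}\cL^{-1/2}$.
\end{proof}

\begin{remark}\label{rem:inv}
For every $\Lambda$ we have $m_\Lambda\le m_{(0,\infty)}\lesssim1$. So $I^\circ$ extends to a bounded operator on $L^2(\heis)$, and by polarization its normal operator $\mathcal N=(I^\circ)^*I^\circ$ is the multiplier $m_\Lambda$. For $\Lambda=(0,\eta)$ and $f\in L^2(\heis)$ we obtain the filtered backprojection formula
\begin{align*}
\hat f(h)=\sum_{j\ge0}m_\Lambda(h,j)^{-1}\,\Pi_j\widehat{\mathcal Nf}(h)\qquad\text{for almost every }h.
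\end{align*}
The normal operator of $I$ itself, over all charges, is undefined \cite{F3}. The vertical mean is thus the only obstruction.
\end{remark}

\subsection{Proof of Theorem \ref{thm2}}
Constants in this section may depend on $K$ and $\Lambda$. For a general $\Lambda$, the sum \eqref{mLambda} can be empty for some $h$. It is large on a thick set, however, and the set can be chosen independently of $j$.

\begin{proposition}\label{prop:thick}
If $\Lambda$ has positive measure, there is a thick set $E\subset\{|h|\ge1\}$ such that $m_\Lambda(h,j)\gtrsim w(j,|h|)$ for all $h\in E$ and $j\ge0$.
\end{proposition}
\begin{proof}
Choose $A>0$ so that $S=\{\lambda^2:\lambda\in\Lambda\}\cap[A,2A]$ has positive measure. Dilations act continuously on $L^1(\R)$, so the measure of $\bigcap_{i=0}^3(1+i/k)^2S$ tends to $|S|$ as $k\to\infty$. We may therefore fix an integer $k$ for which
\begin{align*}
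S':=\bigcap_{i=0}^3(k+i)^2S\subset[B/2,B],\qquad B:=2Ak^2,
\end{align*}
has positive measure. For $h>0$ let $D(h)$ be the set of integers $d\ge1$ with $h/d\in S'$, and put $N=h/(2A)$. If $d\in D(h)$, then all four integers $n=d(k+i)^2$ occur in the sum \eqref{mLambda}, and $dk^2\in[N,2N]$.

Let $\delta=|S'|/(4B^2)$, let $h_0\ge\max(1,B)$ be a large constant, and put
\begin{align*}
E_+=\{h\ge h_0:\#D(h)\ge\delta h\},\qquad E=E_+\cup(-E_+).
\end{align*}
We first check that $E$ is thick. Let $x\ge h_0$. Every $y\in S'$ has a multiple $dy$ in $[x,x+B]$, and this $d$ is at least $x/B$. Thus
\begin{align*}
\int_x^{x+B}\#D(h)\,dh=\int_{S'}\ \sum_{d:\ x\le dy\le x+B}d\ \,dy\ \ge\ \frac{x|S'|}B .
\end{align*}
On $[x,x+B]$ we always have $\#D(h)\le2h/B\le4x/B$, and outside $E_+$ we have $\#D(h)\le2\delta x$. So the left side is at most
\begin{align*}
\frac{4x}B\,\big|E_+\cap[x,x+B]\big|+\frac{x|S'|}{2B}.
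\end{align*}
It follows that $|E_+\cap[x,x+B]|\ge|S'|/8$, and $E$ is thick.

Now let $h\in E_+$, so that $\#D(h)\ge2A\delta N$. If $j\le N^2$, apply Lemma \ref{lem:most} with $A\delta$ in place of $\delta$. At least $A\delta N$ of the integers $n=dk^2$, $d\in D(h)$, then satisfy $c_{j,n}\gtrsim w(j,N)$. If $j>N^2$, every $d\in D(h)$ satisfies $d\le2N\le2\sqrt j$, and we sum Lemma \ref{lem:four} over $D(h)$, counting each $n$ at most four times. In both cases the integers used are $\asymp N$, so for large $h_0$ we get $m_\Lambda(h,j)\gtrsim w(j,N)\asymp w(j,h)$. Finally, $m_\Lambda$ is even in $h$.
\end{proof}

Let $\cA=1+\cL-T^2$, whose symbol is $a(h,j)=1+2|h|(2j+1)+4h^2$. We use two facts about Sobolev norms, proved in the Appendix. Lemma \ref{lem:norms} compares $\|\cA^{-s/2}u\|_{L^2}$ with $\|u\|_{H^{-s}}$, and Lemma \ref{lem:LS} is a weighted form of \eqref{LS}.

\begin{proof}[Proof of Theorem \ref{thm2}(a) and (b)]
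For $|h|\ge1$ we have
\begin{align*}
w(j,|h|)\gtrsim\min\big\{((j+1)|h|)^{-1/2},\,|h|^{-3/2}\big\}\ge a(h,j)^{-3/4}.
\end{align*}
So Proposition \ref{prop:thick} provides a thick set $E$ on which $m_\Lambda\gtrsim a^{-s}$, with $s=3/4$.

If $\Lambda\supset(\lambda_0,\infty)$, we can do better. Take $E=\{|h|\ge1+32N_0\lambda_0^2\}$. For $h\in E$ every $n\le32N_0$ occurs in \eqref{mLambda}, so Corollary \ref{cor:block} gives $m_\Lambda\gtrsim w(j,N_0)\gtrsim(j+1)^{-1/2}\ge a^{-s}$, with $s=1/2$.

In either case define $f_E\in L^2$ by $(f_E)^h=\mathbf 1_E(h)f^h$. Like $f$, it vanishes for large $|z|$. Lemma \ref{lem:LS}, Lemma \ref{lem:norms} and Proposition \ref{prop:normal} give in turn
\begin{align*}
\|f\|_{H^{-s}}^2\lesssim\|f_E\|_{H^{-s}}^2\lesssim\|\cA^{-s/2}f_E\|_{L^2}^2=Q_{\mathbf 1_Ea^{-s}}(f)\lesssim Q_{m_\Lambda}(f)=\|I^\circ f\|_\Lambda^2 .&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
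Left translations are volume-preserving affine maps of $\R^3$ that commute with $I_\lambda$, so we may assume that $0$ is interior to $K$. We may also assume $0\le s\le1$. Fix a smooth $\chi$ supported in $K$ and equal to $1$ near $0$. Our test functions are $t$-derivatives of compactly supported functions, so $If=I^\circ f$ for them.

Let $g=e^{i\tau x}T\chi$ and $f=Xg$, with $\tau\to\infty$. Then $\|f\|_{H^{-s}}\asymp\tau^{1-s}$. The operator $\cL^{-1/2}X$ has norm at most one, since $\|Xu\|_{L^2}\le\|\cL^{1/2}u\|_{L^2}$. By Theorem \ref{thm1} with $\eta=\infty$ and the Cauchy--Schwarz inequality,
\begin{align*}
\|If\|_\Lambda^2\lesssim\big\||T|^{1/2}f\big\|_{L^2}\big\|\cL^{-1/2}f\big\|_{L^2}\le\|f\|_{L^2}^{1/2}\,\|Tf\|_{L^2}^{1/2}\,\|g\|_{L^2}\lesssim\tau .
\end{align*}
The assumed estimate forces $1-s\le1/2$.

Now suppose $\Lambda\subset(0,\eta)$ with $\eta<\infty$. Take $0\ne\phi\in C_c^\infty(1,2)$ and define the Schwartz functions
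\begin{align*}
F(z,t)=\int\phi(h)\,z\,e^{2iht-h|z|^2/2}\,dh,\qquad F_r(z,t)=F(rz,r^2t),\qquad u_r=TF_r .
\end{align*}
The norm $\|u_r\|_{L^2}$ is a positive constant, independent of $r$. Because $M^h_{10}=\sqrt h\,z\,e^{2iht-h|z|^2/2}$ for $h>0$, we have $\Pi_j\hat u_r(h)=0$ unless $j=1$ and $r^2\le h\le2r^2$. On that set $w_\eta\asymp r^{-3}$ and $a\asymp r^4$ as $r\to\infty$. Thus
\begin{align*}
\|I^\circ u_r\|_\Lambda\lesssim r^{-3/2},\qquad \|\cA^{-s/2}u_r\|_{L^2}\asymp r^{-2s}.
\end{align*}
The function $f_r=T(\chi F_r)$ is supported in $K$, and $\|f_r-u_r\|_{L^2}$ decays faster than any power of $r$. Both $I^\circ$ and $\cA^{-s/2}$ are bounded on $L^2$. Using Lemma \ref{lem:norms}, we conclude that $\|If_r\|_\Lambda\lesssim r^{-3/2}$ and $\|f_r\|_{H^{-s}}\gtrsim r^{-2s}$ for large $r$. Hence $s\ge3/4$.
\end{proof}

\begin{remark}
For an unbounded $\Lambda$ that contains no half-line, Theorem \ref{thm2} only places the best exponent in $[\frac12,\frac34]$. We have not determined it. Nor do we treat stability from finitely many charges, or for the taming metrics of \cite{F1}.
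\end{remark}

\section{The kernel of the X-ray transform}
\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}[Proof of Theorem \ref{thm3}]
We have $L_2^{(2)}(x)=\frac12(x-2)(x-6)$. Conversely, suppose $L_j^{(n)}(n)=0$. Then $j\ge2$ and
\begin{align}\label{explicit}
0=j!\,L_j^{(n)}(n)=\sum_{k=0}^j\binom jk(-n)^k\,(n+k+1)(n+k+2)\cdots(n+j).
\end{align}
Reducing modulo $n+j$ shows that $n+j$ divides $n^j$. This excludes $n=1$. If $n=2$, it shows that $j$ is even. Modulo $j+1$ only the last two terms of \eqref{explicit} then survive, and their sum is congruent to $-3(-2)^{j-1}$. So $j+1$ divides $3$, and $j=2$.

Suppose now that $n\ge3$. Let $q=p^\nu\ge3$ be the largest prime power dividing $n$, let $v$ be the $p$-adic valuation, and put $P_k=(n+1)\cdots(n+k)$. Dividing \eqref{explicit} by $P_j$ gives
\begin{align*}
1+\sum_{k=1}^j\binom jk\frac{(-n)^k}{P_k}=0 .
\end{align*}
The terms with $k\ge1$ cannot all have positive valuation. Hence, for some $k\ge1$,
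\begin{align}\label{val}
v(P_k)\ge\nu k .
\end{align}
Recall Legendre's bound $v(m!)\le(m-1)/(p-1)$ for $m\ge1$. If $k<q$, then $v(n+i)=v(i)$ for $1\le i\le k$, so $v(P_k)=v(k!)<k$. Therefore $k\ge q$.

If $q=3$, then $n\in\{3,6\}$ and $v(P_k)\le\frac{n+k-1}2-\frac n3\le\frac{k+1}2<k$, contrary to \eqref{val}.

Let $q\ge4$, and choose $i\in\{1,\dots,k\}$ to maximize $v(n+i)$. For the other indices $i'$ we have $v(n+i')\le v(i'-i)$. The product of the numbers $|i'-i|$ is $(i-1)!\,(k-i)!$, which divides $(k-1)!$. So $v(P_k)\le v(n+i)+v((k-1)!)$. Since $p^{1/(p-1)}\le2$, inequality \eqref{val} yields
\begin{align*}
n+k\ge p^{v(n+i)}\ge q^k\,p^{-v((k-1)!)}\ge2(q/2)^k .
\end{align*}
The quantity $2(q/2)^k-k$ increases with $k$, and $k\ge q$. Consequently
\begin{align*}
n\ge2(q/2)^q-q .
\end{align*}
For $q=4$ this says $n\ge28$, whereas $n$ divides $12$. For $q\ge5$, there are at most $(q+1)/2$ primes up to $q$, so the choice of $q$ gives $n\le q^{(q+1)/2}$. But
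\begin{align*}
2(q/2)^q=(q/4)^{(q-1)/2}\,q^{(q+1)/2}\ge\tfrac{25}{16}\,q^{(q+1)/2}>q^{(q+1)/2}+q .
\end{align*}
This contradiction proves the first assertion.

For the second, note that $I_\lambda f=0$ if and only if $(I_\lambda f)^{n\lambda^2}=0$ for every $n\in\Z$. For $n=0$, formula \eqref{twisted} is the convolution of $f^0\in L^1(\C)$ with arclength on a circle. The Fourier transform of that measure is nonzero on a dense set, so the condition is $f^0=0$. For $n\ne0$, by \eqref{slice} and the injectivity of $W_h$, the condition is $\cJ_n\hat f(n\lambda^2)=0$. We have just shown that $\cJ_n$ is injective for $n\ne\pm2$ and that $\ker\cJ_{\pm2}=\C\omega_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
\begin{proof}[Proof of Theorem \ref{thm4}]
Under the growth hypothesis, \eqref{unfold} applies to every $\psi$ with Gaussian decay in $z$. In particular $I_\lambda f$ is defined almost everywhere. Suppose $I_\lambda f=0$, and let $h=n\lambda^2$ with $|n|\ge3$. By \eqref{slice},
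\begin{align*}
\int_0^{2\pi R}M^h_{j+|n|,k}\big(q\gamma_\lambda(s)^{-1}\big)\,ds=2\pi R\,\big\langle\beta_h(q)\cJ_n^*\omega_{j+|n|},\omega_k\big\rangle=\pm2\pi R\sqrt{c_{j,|n|}}\;M^h_{jk}(q),
\end{align*}
and $c_{j,|n|}\ne0$ by Theorem \ref{thm3}. Taking $\psi=\overline{M^h_{j+|n|,k}}$ in \eqref{unfold}, we find that $\int f^h(z)\overline{M^h_{jk}(z,0)}\,dz=0$ for all $j$ and $k$.

So all polynomial moments of $u=f^he^{-|h||z|^2/2}$ vanish. Since $ue^{|h||z|^2/4}$ is integrable, the Euclidean Fourier transform of $u$ is real analytic, and hence zero. Thus $f^h=0$. As $\lambda\to0$ along the given sequence, these frequencies $h$ form a dense subset of $\R$. The map $h\mapsto f^h\in L^1_{\rm loc}(\C)$ is continuous, so $f^h=0$ for all $h$, and $f=0$.

For the counterexample, take $0\ne\phi\in C_c^\infty(0,\epsilon)$ and
\begin{align*}
f(z,t)=\int\phi(h)\,e^{2iht+h|z|^2/2}\,dh .
\end{align*}
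This is an entire function of $t-i|z|^2/4$, so $(X+iY)f=0$. Two integrations by parts give the required bound, after multiplying $\phi$ by a small constant. We have $f^h=\pi\phi(h)e^{h|z|^2/2}$, so for $h=n\lambda^2$ formula \eqref{twisted} becomes
\begin{align*}
(I_\lambda f)^h(z)=\pi R\,\phi(h)\,e^{h(|z|^2+R^2)/2}\int_0^{2\pi}e^{in\theta}\exp\big(hR\,\overline ze^{i\theta}\big)\,d\theta .
\end{align*}
The integral vanishes for $n\ge1$, and $\phi(h)=0$ for $n\le0$. Therefore $I_\lambda f=0$.
\end{proof}

\section{Appendix}
\subsection{Comparison of Sobolev norms}
\begin{lemma}\label{lem:norms}
Let $0\le s\le1$ and $b>0$. If $u\in L^2(\heis)$ vanishes for $|z|>b$, then $\|\cA^{-s/2}u\|_{L^2}\asymp\|u\|_{H^{-s}}$, with constants depending only on $b$ and $s$.
\end{lemma}
\begin{proof}
Let $\mathcal S^s$ be the Hilbert scale with norms $\|\cA^{s/2}u\|_{L^2}$, so that
\begin{align*}
\|u\|_{\mathcal S^1}^2=\|u\|_{L^2}^2+\|Xu\|_{L^2}^2+\|Yu\|_{L^2}^2+\|Tu\|_{L^2}^2 .
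\end{align*}
Choose $\chi\in C_c^\infty(\C)$ equal to $1$ on $\{|z|\le b\}$. The coefficients of $X$ and $Y$ depend only on $z$. Hence multiplication by $\chi(z)$ is bounded from $H^1$ to $\mathcal S^1$ and from $\mathcal S^1$ to $H^1$, as well as on $L^2$. By interpolation and duality it is bounded in both directions between $H^{-s}$ and $\mathcal S^{-s}$. Since $\chi u=u$, the lemma follows.
\end{proof}

\subsection{Thick sets of central frequencies}
\begin{lemma}\label{lem:LS}
Let $E$ be thick, $K$ compact and $0\le s\le1$. Then $\|f\|_{H^{-s}}\le C(E,K,s)\|f_E\|_{H^{-s}}$ for all $f\in L^2$ supported in $K$, where $(f_E)^h=\mathbf 1_E(h)f^h$.
\end{lemma}
\begin{proof}
For $\xi\in\R^2$ put
\begin{align*}
F_\xi(h)=\int_\C f^h(z)e^{-i\xi\cdot z}\,dz,\qquad v_\xi(h)=(1+|\xi|^2+h^2)^{-s/2}.
\end{align*}
Each $F_\xi$ lies in $L^2(\R)$ and has Fourier transform supported in an interval $[-b,b]$ that depends only on $K$. Fix a nonzero Schwartz function $\varphi\ge0$ whose Fourier transform is supported in $[-1,1]$, and let $V_\xi=v_\xi*\varphi$. The ratio $v_\xi(h-y)/v_\xi(h)$ lies between $(1+|y|)^{-1}$ and $1+|y|$. Therefore $V_\xi\asymp v_\xi$, uniformly in $\xi$.

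The product $V_\xi F_\xi$ lies in $L^2(\R)$ and has Fourier transform supported in $[-b-1,b+1]$. By \eqref{LS},
\begin{align*}
\int_\R|v_\xi F_\xi|^2\,dh\le C\int_E|v_\xi F_\xi|^2\,dh,
\end{align*}
with $C$ independent of $\xi$. Integrating in $\xi$ gives the result.
\end{proof}

\end{document}
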